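\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}\newcommand{\cU}{\mathcal U}

\begin{document}

\title{A power law lower bound for the Ruelle spectrum\\ of generic analytic Anosov flows}
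\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be an Anosov vector field on a closed manifold $M$. The fractal Weyl law of Faure and Tsujii bounds the density of its Ruelle resonances from above by a power of the frequency. We prove a lower bound of the same kind that is valid in the real-analytic category. Suppose that $\dim M=3$, or that $X$ belongs to a certain open and dense set in higher dimension. Then for generic, and for almost every, analytic function $f>0$, the vector field $X/f$ has more than $T^{1+\kappa}$ resonances of height at most $T$ in a fixed vertical strip, for some $\kappa>0$ and for arbitrarily large $T$. The perturbation used at frequency $\omega$ is a polynomial of degree at most a small power of $\log\omega$. Made imaginary, it absorbs everything except a horseshoe on which the transfer operator has an isolated band. The maximum principle carries the count back to real perturbations.
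\end{abstract}

\tableofcontents

\section{Introduction}

\subsection*{Ruelle resonances and their density}

Let $X$ be a smooth Anosov vector field on a closed manifold $M$, with flow $\phi^t$. On suitable spaces of distributions, the generator $-X$ of the transfer operator $u\mapsto u\circ\phi^{-t}$ has discrete eigenvalues. These are the \emph{Ruelle resonances}, the complex frequencies seen in correlation functions. Faure and Tsujii \cite{FT} proved that, in any vertical strip, the number of resonances with imaginary part in $[\omega,\omega+1]$ is at most a power of $\omega$, with an exponent given by the H\"older regularity of $E_u\oplus E_s$.

Such estimates go back to Sj\"ostrand \cite{Sj} and are called fractal Weyl laws. The name expresses the expectation that the density really grows like a power, see for example \cite{JT}. The methods that give upper bounds do not show this. They count long-lived wave packets, and since the generator is not normal, these could form nilpotent blocks and produce no eigenvalue at all.

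\subsection*{Analytic perturbations}

One may hope to rule out such a degeneracy by perturbing the flow. The analytic category leaves very little room for this. Wave packets of frequency $\omega$ live at scales that are negative powers of $\omega$, and at such scales the oscillations of an analytic function are smaller than every power of $1/\omega$. The components that are not negligible have degree $O(\log\omega)$. So we have polylogarithmically many parameters, and we must produce polynomially many eigenvalues. We show that this can be done, by changing only the speed of the flow along its orbits.

\subsection*{Absorption and the maximum principle}

Write $k\approx\log\omega$. The proof has four steps.
\begin{enumerate}
\item We find $k^{c}$ words of length about $\log k$ that have almost the same return time and the same expansion. On the horseshoe that they generate, the Ehrenfest time is the same for all orbits.
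\item We build a polynomial $V$ of degree a small power of $k$ that almost vanishes on this horseshoe and has a large integral along any orbit that leaves it.
\item For the complex time change $f+V/(i\omega)$, the function $V$ acts as an absorbing potential. The transfer operator then reduces to an invertible matrix of size $\omega^{\kappa}$, separated by a gap from the rest of the spectrum.
\item The maximum principle in the variable $\eta$ of the family $f+\eta V/(i\omega)$ transfers the count to the real time changes $f+yV/\omega$.
\end{enumerate}

Several of these ideas have precedents. The matrix in step 3 has the shape of the Walsh model of Nonnenmacher and Zworski \cite{NZ}; see also the special alphabets of Dyatlov and Jin \cite{DJ}. Subharmonicity in a parameter was used to bound resonance counting functions from below by Christiansen and Hislop \cite{Chr,CH}, and for analytic maps by Bandtlow and Naud \cite{BN} and J\'ez\'equel \cite{Jez}. Our form of it is close to Vesentini's theorem on the spectral radius \cite{Ves} and to Herman's method \cite{Her}.

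\section{Results}

For a smooth function $f>0$, the vector field $X/f$ is Anosov and has the same orbits as $X$. For $f\in C^\infty(M;\mathbb C)$ we put, wherever the series converges,
\begin{equation}\label{eq:D}
\cD(z,f)=\exp\Big(-\sum_\Gamma\frac{e^{-z\int_\Gamma f}}{m_\Gamma\,|\det(1-P_\Gamma)|}\Big).
\end{equation}
Here $\Gamma$ runs over the closed orbits of $X$ and their repetitions, $m_\Gamma$ is the number of repetitions, and $P_\Gamma$ is the linearized Poincar\'e map in negative time. We recall the following facts.

\begin{thm}[Resonances and dynamical determinant \cite{BL,FS,GLP,DZ,Bon}]\label{thm:known}
If $f>0$ is smooth, then $\cD(\cdot,f)$ extends to an entire function. Its zeros, with multiplicities, are the Ruelle resonances of $X/f$. The number of resonances in an open set is a lower semicontinuous function of $f$ for the $C^\infty$ topology.
\end{thm}

\subsection{Lower bound for the density of resonances}

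We count resonances with multiplicity and write
\[
\cN_f(\gamma,T)=\#\{z\ ;\ \cD(z,f)=0,\ \Re z>-\gamma,\ |\Im z|<T\}.
\]
We say that $X/f$ has \emph{power growth} if
\begin{equation}\label{eq:power}
\limsup_{T\to\infty}\frac{\cN_f(\gamma,T)}{T^{1+\kappa}}=\infty\qquad\text{for some }\gamma>0\text{ and }\kappa>0 .
\end{equation}
In that case there are arbitrarily large $\omega$ for which more than $\omega^\kappa$ resonances satisfy $\Re z>-\gamma$ and $\Im z\in[\omega,\omega+1]$.

Fix a smooth embedding $M\subset(-1,1)^D$, chosen analytic if $M$ is real-analytic.

\begin{defn}[Admissible space of time changes]
A real Fr\'echet space $\cB$, continuously included in $C^\infty(M;\mathbb R)$, is \emph{admissible} if it contains the polynomials and if there is $A\ge1$ such that every continuous seminorm satisfies
\[
\|V\|\le C\exp(d^{A})\sup_{[-1,1]^D}|V|\qquad\text{for all polynomials $V$ of degree at most $d$},
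\]
with $C$ independent of $d$ and $V$.
\end{defn}

The main example is the Banach space of real functions with a bounded holomorphic extension to a small fixed complex neighborhood of $M$. The restrictions to $M$ of real entire functions also form an admissible space.

\begin{thm}[Power growth for generic time changes]\label{thm:generic}
There is a $C^1$-open and $C^\infty$-dense set $\cO$ of smooth Anosov vector fields on $M$, which contains \textbf{all} of them if $\dim M=3$, with the following property. For every $X\in\cO$ and every admissible space $\cB$, the set of $f$ such that $X/f$ has power growth is residual in $\{f\in\cB\ ;\ f>0\}$.
\end{thm}

\begin{thm}[Power growth for almost every analytic time change]\label{thm:as}
Let $X\in\cO$, let $R>1$ and let $\varsigma>0$ satisfy $\varsigma\sum_{\alpha\in\mathbb N^D}R^{-|\alpha|}<1$. Let
\[
f(x)=1+\varsigma\sum_{\alpha\in\mathbb N^D}\xi_\alpha R^{-|\alpha|}x^\alpha ,
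\]
where the $\xi_\alpha$ are independent and uniform on $[-1,1]$. Then almost surely $X/f$ has power growth.
\end{thm}

These theorems apply, for example, to analytic time changes of the geodesic flow of a negatively curved surface and of the suspension of a hyperbolic automorphism of $\mathbb T^2$. Since $\cO$ is open and dense, and analytic vector fields are $C^\infty$-dense, they have the following consequence.

\begin{cor}
On a closed real-analytic manifold, every smooth Anosov vector field is a $C^\infty$ limit of real-analytic Anosov vector fields with power growth.
\end{cor}

The estimate \eqref{eq:power} should be compared with the following earlier results, stated for $f=1$.
\begin{itemize}
\item For all Anosov flows, $\cN_1(\gamma,T)=O(T^{1+(\dim M-1)/(1+\beta_0)})$, where $\beta_0$ is the H\"older exponent of $E_u\oplus E_s$ \cite{FT}. This improved \cite{FS} and extended the bound of \cite{DDZ} for contact flows.
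\item For all Anosov flows and all $\epsilon>0$, one has $\cN_1(\gamma,T)\ge T^{1-\epsilon}$ for some $\gamma$ and all large $T$. This is due to Jin and Tao \cite{JT}, after Jin and Zworski \cite{JZ}. Suspensions with constant roof have $\cN_1(\gamma,T)=O(T)$, so \eqref{eq:power} does not hold for every flow.
\item For contact flows that satisfy a pinching condition, the band structure of Faure and Tsujii \cite{FT2} gives a lower bound of order $T^{1+(\dim M-1)/2}$. A generic time change of a contact flow is not contact.
\end{itemize}

\begin{rem}
Our exponent $\kappa$ is small, and we do not determine the true exponent of the counting function. The bound is obtained only along a sequence of heights. The number of parameters that we use tends to infinity, so the method does not cover finite-dimensional families of flows.
\end{rem}

\subsection{Perturbation by polynomials of small degree}

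Theorems \ref{thm:generic} and \ref{thm:as} follow from a statement about a single large frequency.

\begin{thm}[One frequency]\label{thm:key}
For $X\in\cO$ there is a non-zero continuous linear form $\mathfrak c$ on $C^3(M)$ such that every smooth $f_0>0$ with $\mathfrak c(f_0)\ne0$ has a $C^3$-open neighborhood $\cU\subset C^\infty(M;\mathbb R)$ with the following property. For every $\epsilon>0$ there are $\gamma,\kappa,c>0$ such that, for all large $k$ and all $f\in\cU$, we can find a number $\omega\ge e^{ck}$ and a real polynomial $V$ with
\[
\deg V\le k^{\epsilon},\qquad \sup_{[-1,1]^D}|V|\le k^{1/c},
\]
such that every smooth real $f'$ with $\|f'-f\|_{C^3}\le k^{-4}$ satisfies
\[
\mathrm{Leb}\big\{y\in[-2,2]\ ;\ \cN_{f'+yV/\omega}(\gamma,2\omega)>\omega^{1+\kappa}\big\}\ge\tfrac13 .
\]
\end{thm}

The three theorems are proved in Section \ref{sec:proof}.

\subsubsection*{Heuristic explanation of the degree $k^\epsilon$}

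This paragraph is not used in the proofs. Consider a horseshoe with $m$ letters. Two letters of an orbit interact through the phase $\omega\int f$, and the interaction decreases exponentially with their distance. It has size one at some distance $q$, the Ehrenfest time. If $q$ is the same for all orbits, then the transfer operator acts essentially on words of $q$ letters. It erases the first letter and writes a new last letter, with amplitudes given by an $m\times m$ matrix. When that matrix is invertible we get $m^q$ eigenvalues.

For a nonlinear flow $q$ depends on the orbit, because the expansion does. To prevent this, the logarithms of the expansions of the letters must agree to within $o(1/k)$. The pigeonhole principle provides such letters, of length $L\asymp\log k$. Then $q\approx k/L$, so $m=k^{c}$ letters already give $m^q\ge e^{c'k}$, however small $c$ is. A polynomial of degree $m^{C}$ is enough to single them out.

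\section{Horseshoes and temporal distance}

\subsection{Markov coding}

The non-wandering set of $X$ is a finite disjoint union of basic sets. Let $\Lambda_0$ be one that is not a closed orbit, for instance an attractor. Bowen \cite{Bow} constructs the following objects:
\begin{itemize}
\item an irreducible two-sided subshift of finite type $(\Sigma,\sigma)$;
\item a H\"older map $\pi$ from $\Sigma$ to a finite union of small disjoint discs transverse to $X$, where the disc that contains $\pi(x)$ is determined by $x_0$;
\item a small H\"older return time $\ell>0$, such that $(x,s)\mapsto\phi^s\pi(x)$, $0\le s\le\ell(x)$, maps the suspension flow onto the flow on $\Lambda_0$;
\item a nowhere dense set $\partial\subset\Lambda_0$, which is the union of a closed forward invariant set and a closed backward invariant set, such that every point whose orbit avoids $\partial$ has exactly one preimage.
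\end{itemize}
Thus a closed orbit is either contained in $\partial$ or disjoint from it. In the second case its homoclinic orbits also avoid $\partial$.

We write $S_j$ for Birkhoff sums, and $\hat g(x)=\int_0^{\ell(x)}g(\phi^s\pi x)\,ds$ for a function $g$ on $M$. Let $\psi$ be minus the logarithm of the stable Jacobian of $\phi^{\ell(x)}$ at $\pi(x)$. If $\sigma^jx=x$ codes $\Gamma$, then for some fixed $\vartheta<1$
\begin{equation}\label{eq:jac}
|\det(1-P_\Gamma)|^{-1}=e^{-S_j\psi(x)}\big(1+O(\vartheta^j)\big).
\end{equation}

\subsection{Horseshoes}

\begin{defn}[Horseshoe]
A \emph{horseshoe} is a pair of words $\mathsf 0,\mathsf 1$ of $\Sigma$, with the same first symbol, such that:
\begin{enumerate}
\item all their concatenations belong to $\Sigma$ and code orbits that avoid $\partial$;
\item the places of the factors $\mathsf 1$ in a concatenation can be recognized from windows of bounded length.
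\end{enumerate}
\end{defn}

Concatenation followed by $\pi$ identifies $H=\{0,1\}^{\mathbb Z}$ with a Cantor set in one of the discs. The shift of $H$ becomes a smooth Poincar\'e map $F$, defined near this Cantor set. We write $\tau_g(x)$ for the integral of $g$ along the orbit from $x$ to $Fx$.

\begin{lem}[Position determines the symbols]\label{lem:inverse}
Let $y\in\Sigma$ be a shift of a concatenation of $\mathsf 0$ and $\mathsf 1$. Let $x\in\Sigma$, $s\in[0,\ell(x)]$, $s'\in[0,\ell(y)]$ and $j\ge1$. If
\[
|\phi^s\pi x-\phi^{s'}\pi y|\le e^{-Cj},
\]
where $C$ depends only on the horseshoe, then $x$ agrees on $[-j,j]$ with one of $y$, $\sigma y$, $\sigma^{-1}y$. It agrees with $y$ itself if $s'\in I_0:=[\frac13\min\ell,\frac23\min\ell]$.
\end{lem}

\begin{proof}
Every point on an orbit of the horseshoe has a single preimage. By compactness, a point of the suspension whose image is close to such a point is uniformly close to that preimage. If $C$ is large, our two orbits stay as close in $M$ as we wish for $|t|\le(j+2)\max\ell$. They therefore stay close in the suspension, and they cross the same symbols in the same order.
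\end{proof}

\subsection{Temporal distance}

A \emph{configuration} $\mathsf c=(x^-,y^-;w;x^+,y^+)$ consists of two pasts, a finite middle word $w$ and two futures, all in the symbols $0,1$. The two ends of $w$ are its \emph{junctions}, and $N$ denotes the length of $w$. The \emph{temporal distance} (see \cite{Dol}) is the exponentially convergent sum
\[
\Delta_g(\mathsf c)=\sum_{j\in\mathbb Z}\Big[\tau_gF^j(y^-.wy^+)-\tau_gF^j(y^-.wx^+)-\tau_gF^j(x^-.wy^+)+\tau_gF^j(x^-.wx^+)\Big].
\]
It is linear in $g$, and it is additive in the pair of pasts and in the pair of futures. It does not change if we move the junctions outwards across symbols common to the two pasts or to the two futures.

Two configurations with middle words of length at least $2b$ are \emph{$b$-close} if their corresponding symbols agree within distance $b$ of each junction.

\begin{prop}[Regular temporal distance]\label{prop:regular}
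There is a $C^1$-open and $C^\infty$-dense set $\cO$ of Anosov vector fields, containing all of them if $\dim M=3$, such that for $X\in\cO$ there are a Markov coding and a non-zero continuous linear form $\mathfrak c$ on $C^3(M)$ with the following property. If $\mathfrak c(f_0)\neq0$, there are a horseshoe $H$, a $C^3$-neighborhood $\cU$ of $f_0$ and, for $f\in\cU$, uniformly H\"older real functions $J,K$ on $H$, with $|J|\ge2$ and either $K\equiv0$ or $K\ge1$. Putting
\[
W(\mathsf c)=\frac{1+S_NK(x)}{J_N(x)},\qquad x=x^-.wx^+,\qquad J_N=\prod_{0\le j<N}J\circ F^j,
\]
we have, with constants $C$ and $\vartheta<1$ independent of $f\in\cU$:
\begin{enumerate}
\item[\rm(R1)] $|\Delta_g(\mathsf c)|\le C\|g\|_{C^3}|W(\mathsf c)|$ for all $g$;
\item[\rm(R2)] $|\Delta_f(\mathsf c)|\ge C^{-1}|W(\mathsf c)|$ if $N\ge C$, the two pasts end with different symbols and the two futures begin with different symbols;
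\item[\rm(R3)] the values of $\Delta_f/W$ at two $b$-close configurations with the same $N$ differ by at most $C(\vartheta^b+1/N)$.
\end{enumerate}
\end{prop}

The proof is given in Appendices \ref{app:A} and \ref{app:B}.

\section{The alphabet and the absorbing polynomial}

We fix $X\in\cO$, a smooth $f_0>0$ with $\mathfrak c(f_0)\ne0$, and $H,\cU$ as in Proposition \ref{prop:regular}. We may assume that the functions $f\in\cU$ are bounded in $C^3$ and bounded below by a positive constant. The constants $C$ depend only on these data. So does $\vartheta$, which we fix sufficiently close to $1$. In particular, the H\"older functions above vary by at most $C\vartheta^{2j}$ on sequences that agree on $[-j,j]$.

We choose large integers $\nu$, $r_1=32\nu$, $r_2$ and $r_3$, in this order, and then let $k\to\infty$. We put
\[
n=\lceil\nu^{-1}\log_2k\rceil,\qquad r=2r_1+r_2+2r_3,\qquad m_0=\lceil2^{n/2}\rceil\le k^{1/\nu}.
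\]
By the choice of $\nu$, any quantity $e^{Cn}$ is as small a power of $k$ as we wish. The constants in $O(\cdot)$ and $\asymp$ may depend on $\nu$ and the $r_i$, but not on $k$ or $f$.

\subsection{Letters with equal sums}

For $u\in\{0,1\}^n$, let $u^*$ be obtained from $u$ by the substitution $0\mapsto01$, $1\mapsto10$. For $1\le j\le r$, the \emph{block} of index $j$ and content $u$ is the word $0\,1^{j+2}\,0\,u^*$ of $H$.

A \emph{letter} $a(h,t)$ consists of $r$ blocks with indices $1,\dots,r$, grouped as follows:
\[
\underbrace{\text{buffer}}_{r_3\text{ blocks}}\quad
\underbrace{\text{head }h}_{r_1\text{ blocks}}\quad
\underbrace{\text{buffer}}_{r_2\text{ blocks}}\quad
\underbrace{\text{tail }t}_{r_1\text{ blocks}}\quad
\underbrace{\text{buffer}}_{r_3\text{ blocks}}.
\]
The blocks of the buffers have content $0^n$, and those of the head and tail are arbitrary. All letters have the same length as words of $H$. As words of $\Sigma$ they also have a common length $L$, with $rn\le L\le Crn$. The runs $1^{j+2}$ serve as markers: the positions, indices and contents of the blocks in a concatenation can be recognized from windows of $\Sigma$ of length $Cn$.

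\begin{lem}[Equal sums]\label{lem:pigeon}
There are sets $\mathscr H$ and $\mathscr T$ of $m_0$ heads and $m_0$ tails with the following properties.
\begin{enumerate}
\item The heads are pairwise different in one block, called the \emph{label}, and they agree before it. The tails are pairwise different in one block, and they agree after it.
\item Let $\varphi$ be one of $\tau_f$, $\psi$, $\log|J|$, $\mathbf 1_{J<0}$, $K$. In any concatenation of letters, the sum of $\varphi$ over a letter $a(h,t)$ with $(h,t)\in\mathscr H\times\mathscr T$ is a constant plus $O(k^{-3})$.
\end{enumerate}
\end{lem}

\begin{proof}
By H\"older continuity, the sum of $\varphi$ over $a(h,t)$ has the form $\varphi_1(h)+\varphi_2(t)+O(\vartheta^{r_2n})$ with $\varphi_i=O(n)$, whatever the neighboring letters are. We choose $r_2$ so that $\vartheta^{r_2n}\le k^{-3}$.

Sort the heads according to the five numbers $\varphi_1(h)$, rounded to multiples of $k^{-3}$. There are at most $k^{16}\le2^{nr_1/2}$ classes, so one class has at least $2^{nr_1/2}$ elements. View this class as a tree with $r_1$ levels, one for each block. Some vertex has at least $2^{n/2}$ children, and we choose one head below each of $m_0$ of them. The tails are treated in the same way, reading from right to left.
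\end{proof}

We write $T_0$ and $\Psi_0$ for the constants attached to $\tau_f$ and $\psi$. They satisfy $L/C\le T_0\le CL$ and $|\Psi_0|\le CL$. The constant $T_0$ also serves for any $f'$ with $\|f'-f\|_{C^3}\le k^{-4}$.

\subsection{Choice of the frequency and of the alphabet}

Put
\[
q=\lfloor k/L\rfloor,\qquad m=\lceil m_0/16\rceil .
\]
We write $a^\infty$ for an infinite repetition of the letter $a$. For a function of a sequence of letters, $\var_j$ denotes its largest oscillation on sequences with the same first $j$ letters.

\begin{prop}[The alphabet]\label{prop:alphabet}
There are a number $\omega$ with $\log\omega\asymp k$, a set $\cA$ of $m$ letters with tails in $\mathscr T$ and pairwise different heads in $\mathscr H$, a letter $a_0\in\cA$, and an invertible matrix $(\Omega_{ab})_{a,b\in\cA}$ whose inverse has entries of modulus at most $m_0$, with the following property. Let $\|f'-f\|_{C^3}\le k^{-4}$ and $\omega\le\omega'\le\omega+\omega/k$, and put
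\[
G(ax)=\exp\big(-i\omega'\Delta_{f'}(a_0^\infty,\ a_0^\infty a;\ \emptyset;\ a_0^\infty,\ x)\big),\qquad a\in\cA,\quad x\in\cA^{\mathbb N}.
\]
Then, for $a,b\in\cA$, $\beta\in\cA^{q-1}$ and $j\ge0$,
\begin{align}
G(a\beta b\,a_0^\infty)&=G(a\beta\,a_0^\infty)\,\Omega_{ab}+O(k^{-1/2}),\label{eq:G1}\\
\var_{q+1+j}G&=O(k^{-1/2})\,\vartheta^{jL}.\label{eq:G2}
\end{align}
\end{prop}

\begin{proof}
All letters in this proof have their head in $\mathscr H$ and their tail in $\mathscr T$.

\emph{Step 1: the interaction at distance $q$.} Consider a configuration
\[
\mathsf c=(\cdots a',\ \cdots a;\ \beta;\ b'\cdots,\ b\cdots)
\]
made of such letters, where $\beta$ has $q-1$ letters. Let $t,t'$ be the tails of $a,a'$, and let $h,h'$ be the heads of $b,b'$. We move the junctions outwards until they reach the two distinguished blocks of Lemma \ref{lem:pigeon}. The middle word then has length $N\asymp k$.

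Fix a reference letter $a(h_*,t_*)$. Replace every head and tail of $\mathsf c$, other than the four just named, by $h_*$ or $t_*$. The new configuration $\mathsf c(t',t;h',h)$ is $r_2n$-close to $\mathsf c$. By Lemma \ref{lem:pigeon}, the ratio of the two values of $W$ is $1+O(qk^{-3})$. The two signs agree because the sums of $\mathbf 1_{J<0}$ are integers. Moreover all these values of $|W|$ are within a factor $C$ of one number $W_0$, and $\log(1/W_0)\asymp k$.

Define $W_0\Phi(t,h)=\Delta_f(\mathsf c(t_*,t;h_*,h))$ and
\[
\delta\Phi=\Phi(t,h)-\Phi(t',h)-\Phi(t,h')+\Phi(t',h').
\]
By additivity, $W_0\,\delta\Phi=\Delta_f(\mathsf c(t',t;h',h))$. So (R3), together with (R1) for $f$ and for $f'-f$, gives
\begin{equation}\label{eq:Phi}
\Delta_{f'}(\mathsf c)=W_0\big(\delta\Phi+O(1/k)\big),\qquad |\Phi|\le C .
\end{equation}
If $t\ne t'$ and $h\ne h'$, we reach different symbols by moving each junction by at most $3n$ further steps. Then (R2) gives
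\begin{equation}\label{eq:sep}
|\delta\Phi|\ge e^{-Cn}.
\end{equation}

\emph{Step 2: the frequency.} Let $\Omega^\theta$ be the $m_0\times m_0$ matrix with entries $e^{-i\theta\Phi(t,h)}$, and let $s_1\ge s_2\ge\cdots$ be its singular values. Then
\[
\sum s_i^2=m_0^2,\qquad \sum s_i^4=\sum_{t,t',h,h'}e^{-i\theta\,\delta\Phi}.
\]
Let $\Theta=m_0e^{Cn}$, with $C$ as in \eqref{eq:sep}. The average of the second sum over $\theta\in[\Theta,2\Theta]$ is at most $4m_0^3$, and we fix a value of $\theta$ where this bound holds. The terms with $s_i^2>m_0/2$ contribute at least $m_0^2/2$ to the first sum. By the Cauchy--Schwarz inequality there are at least $m_0/16$ of them. Hence $s_m\ge1$. We put $\omega=\theta/W_0$, and we take $\nu$ so large that $\theta\le k^{1/2}$.

\emph{Step 3: the alphabet.} We use the maximal volume principle \cite{GT}. Choose an $m\times m$ submatrix of $\Omega^\theta$ whose determinant has the largest modulus $d_m$. Consider any submatrix of size $m-1$ whose determinant has modulus $d>0$. Its Schur complement in $\Omega^\theta$ has entries of modulus at most $d_m/d$. Completed by zeros, this Schur complement differs from $\Omega^\theta$ by a matrix of rank $m-1$. Therefore $1\le s_m\le m_0d_m/d$. By Cramer's rule, the inverse of the chosen submatrix has entries of modulus at most $m_0$.

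We pair the $m$ rows and the $m$ columns of this submatrix arbitrarily. This gives $m$ letters $a=a(h_a,t_a)$, which form $\cA$. Fix $a_0\in\cA$, and let $\Omega_{ab}=e^{-i\theta\,\delta\Phi}$ with $(t,t',h,h')=(t_a,t_{a_0},h_b,h_{a_0})$. This is the chosen submatrix, multiplied on both sides by unitary diagonal matrices.

\emph{Step 4: the two estimates.} By additivity, the quotient of the two values of $G$ in \eqref{eq:G1} is
\[
\exp\big(-i\omega'\Delta_{f'}(a_0^\infty,\ a_0^\infty a;\ \beta;\ a_0^\infty,\ ba_0^\infty)\big).
\]
By \eqref{eq:Phi} this equals $\Omega_{ab}+O(\theta/k)$.

For \eqref{eq:G2} we apply (R1) with a middle word that has $j+1$ more letters than in Step 1. Each of them multiplies $|J_N|$ by at least $2^{L/C}$. So the phase varies by $O(\theta)(j+2)2^{-(j+1)L/C}$. This is $O(\theta)\vartheta^{(j+1)L}$ because $\vartheta$ is close to $1$, and $\vartheta^L\le k^{-3}$.
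\end{proof}

\subsection{The absorbing polynomial}

Let $\cS\subset\Sigma$ be the set of all shifts of concatenations of letters of $\cA$, and let $\Lambda\subset M$ be the corresponding compact invariant set. Because of the markers, a sequence belongs to $\cS$ as soon as all its subwords of length $2L+1$ are words of $\cS$.

The letters are too long to be distinguished by cut-off functions at the scale $e^{-Cn}$. We use such functions only to read the labels, and we check the rest of each letter with a steep quadratic well.

\begin{prop}[The polynomial]\label{prop:V}
There is a real polynomial $V$ of degree at most $e^{Cn}$, with $\sup_{[-1,1]^D}|V|\le k^{O(1)}$ and $\|V\|_{C^1(M)}\le k^{-3}\vartheta^{-L}$, such that:
\begin{enumerate}
\item[\rm(V1)] $V\ge-k^{-3}$ on $M$, and $V\ge k^5$ at the points of $M$ at distance at least $e^{-n}$ from $\Lambda$;
\item[\rm(V2)] $|V|\le2k^{-3}$ on $\Lambda$;
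\item[\rm(V3)] if $x\in\Sigma$ and $x_0\cdots x_{2L}$ is not a word of $\cS$, then $\sum_{i=-2L}^{4L}\hat V(\sigma^ix)\ge k^5$.
\end{enumerate}
\end{prop}

\begin{proof}
For $a\in\cA$, let $y^a\in\Sigma$ be the periodic repetition of $a$, shifted so that a label starts at position $0$. The points $p_a=\pi(y^a)$ lie in one disc, on which we use a coordinate $p$. We choose four numbers in turn:
\begin{itemize}
\item $j_1\le Cn$, such that a block starting at $0$ can be recognized from the window $[-j_1,j_1]$;
\item $\rho_1\ge e^{-Cn}$, such that Lemma \ref{lem:inverse} applies with $j=j_1$ to points at distance $C\rho_1$;
\item $j_2\in[j_1,Cn]$, such that $|\pi x-\pi y|\le\rho_1/2$ when $x$ and $y$ agree on $[-j_2,j_2]$;
\item $\rho_2\ge e^{-Cn}$, smaller than $\rho_1$ and $e^{-n}$, such that Lemma \ref{lem:inverse} applies with $j=j_2$ to points at distance $\rho_2$.
\end{itemize}
We may assume that $j_2\le r_3n$.

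Let $0\le V_1\le1$ be a smooth function that vanishes on $\Lambda$, equals $1$ at distance at least $\rho_2$ from $\Lambda$, and satisfies $\|V_1\|_{C^j}\le C_j\rho_2^{-j}$. In the flow box over the disc we put
\[
V_2(\phi^sp)=\chi_0(s)\sum_{a\in\cA}\chi_1\Big(\frac{p-p_a}{\rho_1}\Big)\,|p-p_a|^2 .
\]
Here $\chi_0\ge0$ is supported in $I_0$ and has integral $1$, while $\chi_1\ge0$ is supported in the unit ball and equals $1$ on the ball of radius $1/2$.

Suppose that $x\in\cS$, $0\le s\le\ell(x)$, and that $\phi^s\pi x$ lies in the support of the term with index $a$. By Lemma \ref{lem:inverse}, the label of $a$ starts at position $0$ of $x$. The labels in $\cA$ are pairwise different, so this label belongs to the letter $a$. Hence $x$ agrees with $y^a$ on $[-r_3n,r_3n]$, and
\begin{equation}\label{eq:small}
V_1+V_2\le C\vartheta^{r_3n}\quad\text{on }\Lambda .
\end{equation}

Next let $\epsilon_0=e^{-C'(r_1+r_2)n}$, where $C'$ is a large constant independent of $r_3$. Suppose that $x\in\Sigma$ satisfies
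\begin{equation}\label{eq:trap}
(\hat V_1+\hat V_2)(\sigma^ix)<\epsilon_0\quad\text{for }-2L\le i\le4L .
\end{equation}
Each of these orbit segments comes within $\rho_2$ of $\Lambda$. So the subword of $x$ on $[i-j_2,i+j_2]$ is a word of $\cS$ for each such $i$. It follows that, on this range, $x$ is a succession of blocks with cyclically consecutive indices and correct buffers.

Consider a letter of $x$ that meets $[0,2L]$, and let $i$ be the position where its label starts. Then $\sigma^ix$ agrees on $[-j_2,j_2]$ with some $y^a$. Hence $\chi_1=1$ at the corresponding point, and \eqref{eq:trap} gives $|\pi\sigma^ix-p_a|^2<\epsilon_0$. We move both points by a time in $I_0$ and apply Lemma \ref{lem:inverse}. If $C'$ is large, it shows that our letter has the head and the tail of $a$. Thus \eqref{eq:trap} implies that $x_0\cdots x_{2L}$ is a word of $\cS$.

Put $V_0=k^6\epsilon_0^{-1}(V_1+V_2)$. By \eqref{eq:small}, if $r_3$ is large then $V_0\le k^{-3}$ on $\Lambda$, and also $\|V_0\|_{C^1}\le k^{-4}\vartheta^{-L}$. We extend $V_0$ to a function with compact support in $(-1,1)^D$ by means of a fixed tubular neighborhood. Then $\|V_0\|_{C^{j+1}}\le C_jk^{O(1)}\rho_2^{-j}$, where the exponent $O(1)$ does not depend on $j$. By Jackson's theorem there is a polynomial $V$ of degree at most $\rho_2^{-2}$ with
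\[
\|V-V_0\|_{C^1([-1,1]^D)}\le C_jk^{O(1)}\rho_2^{\,j}.
\]
For a large fixed $j$ this is at most $k^{-3}$, and $V$ has all the required properties.
\end{proof}

\section{An isolated band for the absorbed flow}

In this section we fix $f'$ and $\omega'$ as in Proposition \ref{prop:alphabet}, and we drop the primes. We put
\[
\cD_\eta(z)=\cD\Big(z,\ f+\frac{\eta V}{i\omega}\Big),\qquad x_*=-\frac{\Psi_0}{T_0},\qquad \delta=\frac{\log k}{10\,T_0}.
\]
Then $|x_*|\le C$ and $\delta\asymp1$, with $\delta\le1$ if $r_3$ is large. We fix a large constant $R_0$ and work in the region
\[
\cR=\{z\ ;\ |z-i\omega|<R_0,\ \Re z>x_*-\delta\}.
\]
We also use the variable $\zeta=-T_0(z-x_*-i\omega)/\log k$. It satisfies
\[
e^{-(z-i\omega)T_0-\Psi_0}=k^{\zeta},
\]
and on $\cR$ we have $\Re\zeta<1/10$ and $\zeta=O(1)$.

\begin{prop}[Resonances of the absorbed flow]\label{prop:band}
The function $\cD_1$ extends holomorphically to $\cR$, and it has at least $m^q$ zeros in the disc $|z-x_*-i\omega|\le\delta/2$.
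\end{prop}

The rest of this section is the proof.

\subsection{The transfer operator}

Let $\Sigma^+$ and $\cS^+$ be the one-sided shifts. We give $\Sigma^+$ the metric $\vartheta^{j}$, where $j$ is the first position of disagreement, and we let $\cF$ be the space of Lipschitz functions on it.

We recall Sinai's reduction \cite[Ch.~1]{PP}. Let $x^\circ$ be obtained from $x\in\Sigma$ by replacing its past by a fixed past that depends only on $x_0$. When $x_0$ is the first symbol of the letters, we choose the past $a_0^\infty$. For a H\"older function $\varphi$ on $\Sigma$ put
\[
\varphi^+=\varphi-B_\varphi+B_\varphi\circ\sigma,\qquad B_\varphi(x)=\sum_{j\ge0}\big[\varphi(\sigma^jx)-\varphi(\sigma^jx^\circ)\big].
\]
For the functions that we consider, $\varphi^+$ belongs to $\cF$.

Let $\iota$ be the indicator function of the set where $x_0\cdots x_{2L}$ is not a word of $\cS$. Put
\[
\bar v=\frac1{6L+1}\sum_{i=L}^{7L}\hat V\circ\sigma^i,\qquad v=\bar v^++k^4\big(\iota-\iota\circ\sigma^{3L}\big).
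\]
The function $v$ has the same periodic sums as $\hat V$, and its Lipschitz norm is at most $k^{O(1)}$. The bound on $\|V\|_{C^1}$ gives $B_{\bar v}=O(k^{-3})$. Properties (V1) and (V3) give $\bar v\ge k^4\,\iota\circ\sigma^{3L}-O(k^{-3})$. Together with (V2), this yields
\begin{equation}\label{eq:v}
v\ge k^4\iota-O(k^{-3})\ \text{ on }\Sigma^+,\qquad v=O(k^{-3})\ \text{ on }\cS^+ .
\end{equation}

For $z\in\cR$ we define
\[
g=-z\hat f^+-\psi^+-\frac{z}{i\omega}\,v,\qquad \cL u(x)=\sum_{\sigma y=x}e^{g(y)}u(y),\qquad \cL_0u=\cL\big((1-\iota)u\big).
\]
The Lipschitz constant of $g$ is at most $e^{O(k)}$. So \eqref{eq:v} gives, on $\cF$,
\begin{equation}\label{eq:LL0}
\|\cL_0\|\le e^{O(k)},\qquad \|\cL-\cL_0\|\le e^{-k^4/2}.
\end{equation}

The preimages $y$ that occur in $\cL_0^ju(x)$ begin with a word of $\cS$ of length $j$, and there are at most $Lm^{j/L+2}$ such words. By Lemma \ref{lem:pigeon} and \eqref{eq:v}, each of these preimages satisfies $|e^{S_jg(y)}|\le k^{O(1)}(2k^{1/10})^{j/L}$. Summing over them, we get
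\begin{equation}\label{eq:mass}
\sum_y|e^{S_jg(y)}|\le k^{O(1)}k^{j/(5L)}.
\end{equation}
The exponential of the topological pressure $\Pr(\Re g)$ is the spectral radius, on continuous functions, of the transfer operator with weight $|e^g|$. By \eqref{eq:v}, \eqref{eq:mass} and a Neumann series,
\begin{equation}\label{eq:pressure}
e^{\Pr(\Re g)}\le k^{1/(4L)}\le\vartheta^{-1/4},
\end{equation}
where the second inequality holds for $r_3$ large.

We now use the theorem of Pollicott and Haydn \cite{Hay}, \cite[Ch.~10]{PP}. It states that the essential spectral radius of $\cL$ on $\cF$ is at most $\vartheta e^{\Pr(\Re g)}$. It also states that, if $\varrho$ is larger than this number and is not the modulus of an eigenvalue, then
\[
\sum_{\sigma^jx=x}e^{S_jg(x)}=\sum_{\lambda\in\operatorname{spec}\cL,\ |\lambda|>\varrho}\lambda^j+O(\varrho^j)
\]
as $j\to\infty$, locally uniformly in $g$. By \eqref{eq:pressure} we can take $\varrho<1$. Hence
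\[
Z(z)=\exp\Big(-\sum_{j\ge1}\frac1j\sum_{\sigma^jx=x}e^{S_jg(x)}\Big)
\]
extends holomorphically to $\cR$. Locally it is $\prod_{|\lambda|>\varrho}(1-\lambda)$ times a function without zeros. So the order of $Z$ at a point is the multiplicity of the holomorphic Fredholm family $1-\cL$ at that point, in the sense of Gohberg and Sigal \cite{GS}.

The difference of the two series that define $\log\cD_1$ and $\log Z$ converges absolutely and uniformly on $\cR$. Indeed, the closed orbits in $\Lambda_0\setminus\partial$ occur exactly once in each series, and for them we use \eqref{eq:jac} and \eqref{eq:pressure}. Every other term of either series comes from a closed orbit in $\partial$ or in another basic set. Such an orbit stays at a fixed distance from the horseshoe, so $V\ge k^5$ along it. We conclude that $\cD_1$ extends holomorphically to $\cR$ and has the same zeros as $Z$.

\subsection{Reduction to the alphabet}

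The set $\cS^+$ is the disjoint union of $\cS_0=\cA^{\mathbb N}$ and of the sets $\cS_i=\sigma^i\cS_0$, $0<i<L$. Let $\cF_0$ be the space of Lipschitz functions on $\cS_0$, and let $\mathsf R:\cF\to\cF_0$ be the restriction.

We define a right inverse $\mathsf E$ of $\mathsf R$. If $x\notin\cS_0$, let $\beta$ be the longest initial word of $x$ that is made of letters of $\cA$. We put $\mathsf Eu(x)=u(\beta a_0^\infty)$ if $\beta$ is not empty, and $\mathsf Eu(x)=0$ otherwise. Then $\|\mathsf E\|\le k^{O(1)}$, and $\mathsf Eu$ vanishes on $\cS_i$ for $i\ne0$. Put $\Pi=1-\mathsf E\mathsf R$.

The values of $\cL_0u$ on $\cS_{i+1}$ depend only on the values of $u$ on $\cS_i$, with indices modulo $L$. On $\cS^+$, the operator $\Pi$ replaces the values on $\cS_0$ by zero and keeps the others. Hence $(\Pi\cL_0)^L$ takes values in the space $\cF_1$ of functions that vanish on $\cS^+$. This space is invariant under $\cL_0$, and $\Pi$ is the identity on it.

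If $u\in\cF_1$, then $|u(y)|\le\vartheta^j\|u\|$ at each preimage $y$ that occurs in $\cL_0^ju$. Two points with the same first $2L+1$ symbols have the same inverse branches in this sum, and these branches contract distances by $\vartheta^j$. So \eqref{eq:mass} gives
\[
\|\cL_0^j|_{\cF_1}\|\le e^{O(k)}\big(\vartheta k^{1/(5L)}\big)^j\le e^{O(k)}\vartheta^{j/2}.
\]
Therefore $1-\Pi\cL_0$ is invertible, and its inverse has norm at most $e^{O(kL)}\le e^{k^2}$. By \eqref{eq:LL0}, $1-\Pi\cL$ is invertible too. We can then write
\[
1-\cL=\big(1-\mathsf E\mathsf R\cL(1-\Pi\cL)^{-1}\big)\,(1-\Pi\cL).
\]
The first factor is block triangular for the decomposition $\cF=\mathsf E\cF_0\oplus\ker\mathsf R$. Its diagonal blocks are $1-\cT$ and $1$, where
\[
\cT=\mathsf R\cL(1-\Pi\cL)^{-1}\mathsf E\ :\ \cF_0\to\cF_0 .
\]
So $1-\cL$ and $1-\cT$ have the same multiplicity at every point of $\cR$.

Let $\cT_0$ be defined in the same way with $\cL_0$ in place of $\cL$. Then
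\begin{equation}\label{eq:TT0}
\|\cT-\cT_0\|\le e^{-k^3}.
\end{equation}
In the series $\cT_0=\sum_j\mathsf R\cL_0(\Pi\cL_0)^j\mathsf E$ only the term $j=L-1$ is non-zero. Hence
\[
\cT_0u(x)=\sum_{a\in\cA}e^{S_Lg(ax)}u(ax).
\]

We compute this weight. By our choice of the fixed past,
\begin{equation}\label{eq:sinai}
S_L\varphi^+(ax)=S_L\varphi(a_0^\infty.ax)+\sum_{j\ge0}\big[\varphi\sigma^j(a_0^\infty a.x)-\varphi\sigma^j(a_0^\infty.x)\big].
\end{equation}
The letters $a$ and $a_0$ end with the same buffer. So Lemma \ref{lem:pigeon} gives $S_L\hat f^+=T_0+O(k^{-3})$ and $S_L\psi^+=\Psi_0+O(k^{-3})$ on $\cS_0$. Put
\[
B(x)=\sum_{j<0}\big[\hat f\sigma^j(a_0^\infty.x)-\hat f\sigma^j(a_0^\infty.a_0^\infty)\big].
\]
Adding $B(ax)-B(x)$ to \eqref{eq:sinai} supplies the terms with $j<0$ that are missing from the temporal distance. That is,
\[
S_L\hat f^+(ax)+B(ax)-B(x)=c_a+\Delta_f(a_0^\infty,\ a_0^\infty a;\ \emptyset;\ a_0^\infty,\ x),
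\]
with real constants $c_a$. We conjugate $\cT$ and $\cT_0$ by multiplication by $e^{i\omega B}$, which costs a factor $e^{O(k)}$ in \eqref{eq:TT0}. After this conjugation, $\cT_0=k^\zeta\mathcal G$, where
\[
\mathcal Gu(x)=\sum_{a\in\cA}G'(ax)u(ax),\qquad G'(ax)=e^{-i\omega c_a}G(ax)\big(1+O(k^{-2})\big).
\]
The last factor has Lipschitz constant at most $k^{O(1)}$. Since $\vartheta^{qL}$ is exponentially small in $k$, the function $G'$ also satisfies \eqref{eq:G1} and \eqref{eq:G2}.

\subsection{The spectral gap}

\begin{lem}[Isolated band]\label{lem:gap}
For $z\in\cR$, the spectrum of $k^{-\zeta}\cT$ in $|\lambda|\ge k^{-1/4}$ consists of exactly $m^q$ eigenvalues, counted with multiplicity. They satisfy $k^{-3/\nu}\le|\lambda|\le k^{3/\nu}$.
\end{lem}

\begin{proof}
Let $Pu(x)=u(x'a_0^\infty)$, where $x'$ is the word formed by the first $q$ letters of $x$. This is a projector of rank $m^q$. We use the norm
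\[
\|u\|_*=\max\big(\|Pu\|_\infty,\,|u|_*\big),\qquad |u|_*=\sup_{j\ge0}\vartheta^{-jL}\var_{q+j}u .
\]
It satisfies $\|u\|_\infty\le2\|u\|_*$, and it is equivalent to the Lipschitz norm up to a factor $e^{O(k)}$. By \eqref{eq:G2},
\[
|\mathcal Gu|_*\le m\big(O(k^{-1/2})\|u\|_\infty+2\vartheta^L|u|_*\big).
\]
Together with \eqref{eq:TT0}, this gives
\begin{equation}\label{eq:approx}
\|k^{-\zeta}\cT-P\mathcal G\|_*=O(m_0k^{-1/2}),\qquad \|P\mathcal G\|_*=O(m_0).
\end{equation}

On the range of $P$, the operator $P\mathcal G$ is the matrix
\[
(\mathsf Mu)(\beta b)=\sum_{a\in\cA}G'(a\beta b\,a_0^\infty)\,u(a\beta),\qquad\beta\in\cA^{q-1},\quad b\in\cA .
\]
For each $\beta$, it maps the $m$ coordinates $a\beta$ to the $m$ coordinates $\beta b$. By \eqref{eq:G1}, it does so by the product of the transpose of $\Omega$ and a unitary diagonal matrix, up to entries of size $O(k^{-1/2})$. So $\mathsf M$ is invertible and $\|\mathsf M^{-1}\|\le2m_0^2$ in the supremum norm.

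The operator $P\mathcal G$ is block triangular, with diagonal blocks $\mathsf M$ and $0$. On the annulus $k^{-1/4}\le|\lambda|\le m_0^{-3}$ its resolvent therefore has norm $O(m_0^3k^{1/4})$, and it has $m^q$ eigenvalues of larger modulus. For $\nu>16$ we have $m_0^4k^{-1/4}\to0$. By \eqref{eq:approx}, the annulus stays free of spectrum along the segment from $P\mathcal G$ to $k^{-\zeta}\cT$. So the rank of the outer spectral projector is constant along this segment. The upper bound on $|\lambda|$ follows from \eqref{eq:approx}.
\end{proof}

\subsection{Counting the zeros}

Let $\lambda_j(\zeta)$ be the eigenvalues in Lemma \ref{lem:gap}. The rest of the spectrum of $\cT$ has modulus at most $k^{1/10-1/4}<1$. So the zeros of $\cD_1$ in $\cR$ are those of the holomorphic function $\prod_j(1-k^\zeta\lambda_j(\zeta))$, with the same multiplicities.

On the disc $|\zeta|<1/10$ consider the subharmonic function
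\[
U(\zeta)=\frac1{m^q\log k}\sum_j\log\big|1-k^\zeta\lambda_j(\zeta)\big|.
\]
For large $k$, Lemma \ref{lem:gap} gives
\[
U\le\max(\Re\zeta,0)+\frac6\nu\ \text{ everywhere},\qquad U\ge\max(\Re\zeta,0)-\frac6\nu\ \text{ where }|\Re\zeta|\ge\frac6\nu .
\]
Any sequence of subharmonic functions that satisfies these inequalities with $\nu\to\infty$ converges to $\max(\Re\zeta,0)$ in $L^1_{\rm loc}$, by the compactness theorem \cite[Thm.~4.1.9]{Hor}. The Laplacian of this limit is the length measure on the imaginary axis. Hence, once $\nu$ exceeds an absolute constant, the mass of the Laplacian of $U$ in $|\zeta|\le1/20$ is at least $1/20$.

This mass is $2\pi/(m^q\log k)$ times the number of zeros in that disc. For large $k$ there are therefore at least $m^q$ of them. This proves Proposition \ref{prop:band}. \qed

\section{Proof of Theorems \ref{thm:generic}, \ref{thm:as} and \ref{thm:key} on the lower bound}\label{sec:proof}

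\subsection{From absorption to real perturbations}

The next lemma requires no continuation of $\cD_\eta$ for intermediate values of $\eta$, and no upper bound on the number of zeros.

\begin{lem}[Maximum principle for $N$ zeros]\label{lem:max}
Let $\mathbb H=\{|\eta|\le2,\ \Re\eta\ge0\}$. Suppose that $\cD_\eta(z)$ is the exponential of a continuous function of modulus at most $1$ on $\{|z-z_0|\le1\}\times\mathbb H$, holomorphic in the interior. Suppose also that:
\begin{enumerate}
\item $\cD_{iy}$ extends to an entire function for every $y\in[-2,2]$;
\item for some $\varrho\ge2$, $\cD_1$ extends holomorphically to a neighborhood of $|z-z_0|\le\varrho$ and has at least $N\ge1$ zeros in $|z-z_0|<\varrho$.
\end{enumerate}
Then, for $y$ in a subset of $[-2,2]$ of measure at least $0.9$, the function $\cD_{iy}$ has at least $N/2$ zeros in $|z-z_0|\le\varrho^{21}$.
\end{lem}

\begin{proof}
In this proof $O(\cdot)$ refers to $j\to\infty$, with everything else fixed. Write
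\[
\cD_\eta(z)=\cD_\eta(z_0)\exp\Big(-\sum_{j\ge1}\frac{p_j(\eta)}j(z-z_0)^j\Big).
\]
Cauchy's inequalities give $|p_j|\le j$. Let $e_j(\eta)$ be the coefficient of $Y^N$ in the formal series
\begin{equation}\label{eq:series}
\exp\Big(-\sum_{l\ge1}\frac{p_{lj}(\eta)}l\,Y^l\Big).
\end{equation}
It is continuous on $\mathbb H$ and holomorphic inside, and $|e_j|\le C_Nj^N$. Put
\[
u(\eta)=\limsup_{j\to\infty}\frac{\log|e_j(\eta)|}{jN}\le0 .
\]
Let $\mathfrak m$ be the harmonic measure of $\mathbb H$ at the point $1$. Subharmonicity of $\log|e_j|$ and Fatou's lemma give
\begin{equation}\label{eq:fatou}
u(1)\le\int u\,d\mathfrak m .
\end{equation}

Suppose that $\cD_\eta$ is holomorphic near the closed disc of center $z_0$ and radius $R$. Let $z_i$ be its zeros in this disc, and put $\mu_i=(z_i-z_0)^{-1}$, ordered so that $1\ge|\mu_1|\ge|\mu_2|\ge\cdots$. Then $p_j=\sum_i\mu_i^j+O(R^{-j})$. So \eqref{eq:series} equals
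\begin{equation}\label{eq:factor}
\prod_i(1-\mu_i^jY)\cdot\Big(1+\sum_{l\ge1}O(R^{-lj})\,Y^l\Big).
\end{equation}

For $\eta=1$ and $R=\varrho$ this gives
\[
e_j(1)=(-1)^N\sum_{i_1<\dots<i_N}(\mu_{i_1}\cdots\mu_{i_N})^j+O\big(|\mu_1\cdots\mu_{N-1}|^j\varrho^{-j}\big).
\]
The generating function in $j$ of the sum has a pole at the reciprocal of each product, because equal products add up. So the sum has upper exponential growth rate $|\mu_1\cdots\mu_N|$. Since $|\mu_N|>1/\varrho$, we get $u(1)\ge-\log\varrho$. By \eqref{eq:fatou}, the set where $u\le-10\log\varrho$ has harmonic measure at most $1/10$.

The diameter of $\mathbb H$ has harmonic measure $\frac4\pi\arctan2-1>0.4$. On it, the density of $\mathfrak m$ is at most $1/\pi$, by comparison with the half-plane. Hence $u(iy)>-10\log\varrho$ on a set of Lebesgue measure at least $0.3\pi>0.9$.

Finally, suppose that $\cD_{iy}$ has fewer than $N/2$ zeros in the disc of radius $R=\varrho^{21}$. Then \eqref{eq:factor} gives $e_j(iy)=O(R^{-jN/2})$, so $u(iy)<-10\log\varrho$. This proves the lemma.
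\end{proof}

\subsection{Proof of Theorem \ref{thm:key}}

We take $\omega$ from Proposition \ref{prop:alphabet} and $V$ from Proposition \ref{prop:V}. For $\nu$ large, $\deg V\le k^\epsilon$. Fix $f'$ as in the theorem and $\omega'\in[\omega,\omega+\omega/k]$.

Let $z_0=x_1+i\omega'$, where $x_1\ge|x_*|+3$ is a large constant that depends only on $X$, $H$ and $\cU$. For $|z-z_0|\le1$ and $\eta\in\mathbb H$, property (V1) gives
\[
\Re\Big(\frac{z\eta V}{i\omega'}\Big)=V\Re\eta+O\big(k^{O(1)}/\omega\big)\ge-1 .
\]
So the series \eqref{eq:D} for $\cD_\eta$ converges uniformly there, with sum of modulus at most $1$. For $\eta=iy$ the time change $f'+yV/\omega'$ is real and positive, and $\cD_{iy}$ is entire by Theorem \ref{thm:known}.

Let $\varrho=x_1-x_*+\frac34\delta$. If $R_0$ is large, the closed disc of center $z_0$ and radius $\varrho$ lies in $\cR$. Its interior contains the zeros given by Proposition \ref{prop:band}. We apply Lemma \ref{lem:max} with $N=m^q$ and rescale $y$ by $\omega/\omega'$. We find a subset of $[-2,2]$, of measure at least $0.8$, on which $X/(f'+yV/\omega)$ has at least $m^q/2$ resonances within distance $\varrho^{21}$ of $z_0$.

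Now let $\omega'$ run through an arithmetic progression in $[\omega,\omega+\omega/k]$ with step $3\varrho^{21}$. The corresponding discs are disjoint, and their number is $\asymp\omega/k$. By averaging, the set of $y$ for which the conclusion holds in at least one tenth of these discs has measure at least $0.4$. Let $\gamma$ be a constant larger than $\varrho^{21}$. For such $y$,
\[
\cN_{f'+yV/\omega}(\gamma,2\omega)\ge c\,\frac\omega k\,m^q .
\]
Finally $\log(m^q)\asymp kn/L\asymp k\asymp\log\omega$. So the right-hand side exceeds $\omega^{1+\kappa}$ for some $\kappa>0$ independent of $k$ and $f$. \qed

\subsection{Proof of Theorem \ref{thm:generic}}

Polynomials are dense in $C^3(M)$, so $\mathfrak c$ does not vanish on $\cB$. The sets $\cB\cap\cU$ of Theorem \ref{thm:key} therefore cover an open and dense subset of $\{f\in\cB\ ;\ f>0\}$. By the Banach category theorem it is enough to work in one of them.

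Apply Theorem \ref{thm:key} with $\epsilon=1/(2A)$, and put
\begin{equation}\label{eq:E}
E_j=\big\{f>0\ ;\ \cN_f(\gamma,T)>j\,T^{1+\kappa/2}\text{ for some }T>j\big\}.
\end{equation}
This set is open by Theorem \ref{thm:known}. Every continuous seminorm of $V/\omega$ is $O(e^{\sqrt k}k^{1/c}e^{-ck})$, which tends to zero as $k\to\infty$. So $E_j$ is dense in $\cB\cap\cU$. Every $f\in\bigcap_jE_j$ satisfies \eqref{eq:power}, with $\kappa/2$ in place of $\kappa$. \qed

\subsection{Proof of Theorem \ref{thm:as}}

The form $\mathfrak c$ is non-zero on some monomial, so $\mathfrak c(f)\ne0$ almost surely. Countably many sets $\cU$ cover this event, and we fix one of them. We apply Theorem \ref{thm:key} with $\epsilon=1/2$ and define $E_j$ by \eqref{eq:E}.

For each $\alpha$ with $|\alpha|\le(\log k)^2$, divide the range of $\xi_\alpha$ into $2^{\lceil(\log k)^2\rceil}$ equal intervals. This gives finite partitions $\mathscr P_k$ of the probability space. They increase with $k$ and generate the whole $\sigma$-algebra. For large $k$, their cells have diameter less than $k^{-4}$ in $C^3(M)$.

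Let $Q$ be a cell that meets $\cU$, and take the $\omega$ and $V$ attached to one point of $Q\cap\cU$. For fixed $j$ and large $k$, every $f'\in Q$ satisfies $f'+yV/\omega\in E_j$ on a set of $y\in[-2,2]$ of measure at least $1/3$.

The coefficients of $V$ are at most $C^{\deg V}\sup|V|$. So translation by $yV/\omega$ changes at most $k^{D}$ of the variables $\xi_\alpha$, each by at most $e^{-ck/2}$. It therefore moves only a fraction $o(1)$ of $Q$ out of $Q$. By Fubini's theorem,
\[
\mathbb P(E_j\mid Q)\ge\tfrac1{12}-o(1).
\]
By the martingale convergence theorem, $\mathbb P(E_j\mid\mathscr P_k)$ converges almost surely to the indicator function of $E_j$. So almost every $f\in\cU$ belongs to $E_j$, for every $j$. \qed

\appendix

\section{Proof of Proposition \ref{prop:regular} about the temporal distance}\label{app:A}

The expansions below are versions, uniform over a horseshoe, of known asymptotics for the periods of orbits near a homoclinic loop \cite{FMT,GRH,GLRH}. The function $K$ of Case II is a form of the longitudinal cocycle of Foulon and Hasselblatt \cite{FH}. In this appendix $\vartheta<1$ may increase from line to line.

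\subsection{The set $\cO$}

A \emph{loop} is the union of a closed orbit $\Gamma_0\subset\Lambda_0\setminus\partial$ and of an orbit homoclinic to it. Loops exist, because closed orbits are dense in $\Lambda_0$. Let $w_0^\infty$ and $w_0^\infty w_1w_0^\infty$ code the two orbits. For large $l$, the words
\begin{equation}\label{eq:loop}
\mathsf 0=w_0^{2l},\qquad\mathsf 1=w_0^lw_1w_0^l
\end{equation}
form a horseshoe that is as close to the loop as we wish. The factors $\mathsf 1$ can be recognized because the homoclinic sequence is isolated in its orbit closure.

\begin{defn}[Simple loop]\label{def:simple}
A loop is \emph{simple} if, possibly after reversing time:
\begin{enumerate}
\item the Poincar\'e map of $\Gamma_0$ has a simple real eigenvalue $\lambda$ with $|\lambda|>1$, and all its other eigenvalues $\mu$ satisfy $|\log|\mu||>\log|\lambda|$;
\item the resulting transverse splitting $E^s\oplus E^c\oplus E^{uu}$, where $E^c$ belongs to $\lambda$, extends continuously and invariantly to the loop;
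\item the homoclinic orbit is not in the strong unstable manifold of $\Gamma_0$ tangent to $E^{uu}$.
\end{enumerate}
\end{defn}

For $\dim M>3$, we let $\cO$ be the set of Anosov vector fields that have a simple loop for some basic set and some coding. It is open and dense by Appendix \ref{app:B}. There are two cases to treat.

\emph{Case I: there is a simple loop.} Properties (R1)--(R3) are symmetric under time reversal, so we assume that no reversal is needed. We take the horseshoe \eqref{eq:loop}. For large $l$, the dominated splitting extends to a H\"older invariant splitting over $H$, and the rates of $F$ are close, on a logarithmic scale, to those of its fixed point $0^\infty$.

Let $e$ be a H\"older unit section of $E^c$, and define $J$ by $DF\,e=J\,e\circ F$. There are constants $1<\lambda_0<\lambda_1<\min(\lambda_2,\lambda_0^2)$ such that
\[
C^{-1}\lambda_0^j\le|J_j|\le C\lambda_1^j,\qquad \|DF^j|_{E^s}\|+\|DF^{-j}|_{E^{uu}}\|\le C\lambda_2^{-j}.
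\]
After decreasing $\lambda_0$ and $\lambda_2$ slightly, two points with the same past approach each other at rate $\lambda_0^{-j}$ under $F^{-j}$. Two points with the same future approach each other at rate $\lambda_2^{-j}$ under $F^j$.

\emph{Case II: $\dim M=3$ and no loop is simple.} In dimension three, a loop is simple as soon as the determinant of the Poincar\'e map of $\Gamma_0$ has modulus different from $1$. So this determinant is $\pm1$ for all closed orbits in $\Lambda_0\setminus\partial$.

Start from any horseshoe \eqref{eq:loop}. For large $l$, the sign of $\det DF$ depends only on the current symbol. Inside this horseshoe take the new loop with $w_0=\mathsf{0011}$ and $w_1=\mathsf{11}$, and apply \eqref{eq:loop} again. Now the primitive orbit $\Gamma_0$ has determinant $+1$, and $\det DF>0$ on $H$.

By Liv\v sic's theorem there are non-vanishing H\"older sections $e$ of $E^u$ and $e^s$ of $E^s$ with
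\[
DF\,e=J\,e\circ F,\qquad DF\,e^s=J^{-1}e^s\circ F .
\]
We put $E^c=E^u$ and $E^{uu}=0$. As in Case I, we have $\lambda_1<\lambda_0^2$ for large $l$.

In both cases we use linear coordinates on the disc, and we extend $F$ and $\tau=\tau_g$ from a neighborhood of $H$ to compactly supported maps. By linearity we assume that $\|g\|_{C^3}\le1$.

\subsection{First and second differences}

Let $x,y\in H$ have the same past. We claim that
\begin{equation}\label{eq:first}
F^{-j}y-F^{-j}x=\frac{Y(x,y)\,e(F^{-j}x)+O(\vartheta^j)}{J_j(F^{-j}x)},\qquad j\ge0,
\end{equation}
with a H\"older function $Y$. Indeed, the left-hand side $d_j$ satisfies
\[
d_j=DF(F^{-j-1}x)\,d_{j+1}+O(\lambda_0^{-2j}).
\]
Its component along $E^c$, multiplied by $J_j(F^{-j}x)$, therefore converges at rate $(\lambda_1/\lambda_0^2)^j$. We call the limit $Y(x,y)$. Iterating from $j=0$, the component along $E^{uu}$ is $O((j+1)\min(\lambda_2,\lambda_0^2)^{-j})$. Iterating from $j=\infty$, the component along $E^s$ is $O(\lambda_0^{-2j})$. This proves \eqref{eq:first}.

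The function $Y$ is H\"older, because it is the limit, at an exponential rate, of functions with H\"older norm at most $C^j$. Moreover
\begin{equation}\label{eq:Y}
Y(0^\infty.0^\infty,\ 0^\infty.10^\infty)\neq0 .
\end{equation}
Otherwise the homoclinic orbit would approach $\Gamma_0$ exponentially faster than the rate of $E^c$, and it would lie in the strong unstable manifold. When $E^{uu}=0$ that manifold is $\Gamma_0$ itself.

Now let $\mathsf c$ be a configuration, and put $x=x^-.wx^+$ and $x'=y^-.wx^+$. The quotient $J_N(x)/J_N(x')$ is a product of factors that tend to $1$ exponentially, so its modulus is bounded above and below.

At time $j$ the four orbits of $\mathsf c$ form a quadrilateral. Let $\ell_j^-$ be the length of the longer of the two sides along which the past changes, and define $\ell_j^+$ in the same way for the future. Let $z_j$ be the alternating sum of the four vertices, and let $\Delta_j$ be the $j$-th term of $\Delta_g(\mathsf c)$. Taylor's formula gives
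\begin{equation}\label{eq:second}
z_{j+1}=DF(F^jx)\,z_j+O(\ell_j^-\ell_j^+),\qquad \Delta_j=d\tau(F^jx)\,z_j+O(\ell_j^-\ell_j^+).
\end{equation}
By hyperbolicity, a bounded solution of $z_{j+1}=DF(F^jx)z_j+s_j$ satisfies
\begin{equation}\label{eq:green}
|z_j|\le C\sum_i\vartheta^{|i-j|}|s_i| .
\end{equation}

\subsection{Case I}

For $j<0$, formula \eqref{eq:first} gives $\ell_j^+\le C|J_N|^{-1}\lambda_0^{-|j|}$. For $j\ge0$ we have $\ell_j^+\le C|J_N|^{-1}\lambda_1^j$ and $\ell_j^-\le C\lambda_2^{-j}$. So \eqref{eq:second} and \eqref{eq:green} give
\begin{equation}\label{eq:caseI}
|J_N(x)\,\Delta_j|\le C\vartheta^{|j|}.
\end{equation}
This proves (R1) with $K=0$.

For $|j|\le N/2$ we apply \eqref{eq:first} to the two sides along which the future changes. Let $y,y'$ be obtained from $x,x'$ by replacing $x^+$ by $y^+$, and extend the cocycle $J_j$ to negative $j$. Then
\begin{equation}\label{eq:term}
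\begin{split}
J_N(x)\,\Delta_j={}&\frac{J_N(x)}{J_N(x')}\,J_j(x')\,Y(F^Nx',F^Ny')\,(d\tau\,e)(F^jx')\\
&-J_j(x)\,Y(F^Nx,F^Ny)\,(d\tau\,e)(F^jx)+O(C^{|j|}\vartheta^N).
\end{split}
\end{equation}
For two $b$-close configurations, even with different $N$, and for $|j|\le b/2$, the right-hand sides differ by $O(C^{|j|}\vartheta^b)$. We use this for $|j|\le\epsilon b$ with $\epsilon$ small, and \eqref{eq:caseI} for the other $j$. We find that the two values of $J_N\Delta_g$ differ by $O(\vartheta^b)$. This proves (R3). It also shows that
\[
\mathfrak c(g)=\lim_{N\to\infty}J_N\,\Delta_g(0^\infty,\ 0^\infty1;\ 0^N;\ 0^\infty,\ 10^\infty)
\]
exists and is a continuous linear form on $C^3(M)$.

To see that $\mathfrak c\ne0$, take $g$ supported in a small flow box around a point of the homoclinic orbit. We can arrange that $\tau_g$ vanishes near the cylinder $\{x_0=0\}$ and that $d\tau_g\,e\ne0$ at $0^\infty.10^\infty$. Only $\Delta_{-1}$ and $\Delta_N$ are then non-zero. The second is negligible by \eqref{eq:caseI}, and the first gives a non-zero limit by \eqref{eq:Y} and \eqref{eq:term}.

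Finally let $\mathfrak c(f_0)\ne0$. We thin the horseshoe: we replace its symbols by
\begin{equation}\label{eq:thin}
0^{l}00^{l}\quad\text{and}\quad0^{l}10^{l}
\end{equation}
with a new large $l$, and we replace $J$ by its product over a new symbol. Properties (R1) and (R3) are inherited, and $|J|\ge2$.

Take a configuration as in (R2), and move its junctions outwards by $l$ old symbols. Up to exchanging the pasts or the futures, it becomes $l$-close to the configurations that define $\mathfrak c$. For this configuration $|J_N\Delta_f|\ge|\mathfrak c(f)|-C\|f\|_{C^3}\vartheta^l$. This gives (R2) for $l$ large and $f$ near $f_0$.

\subsection{Case II}

Formula \eqref{eq:first} holds for both directions of time. Consider the two sides of the quadrilateral that start at $F^jx$. For $0\le j\le N$ they are
\[
\frac{Y^-e^s(F^jx)+O(\vartheta^j)}{J_j(x)}\qquad\text{and}\qquad\frac{Y^+e(F^jx)+O(\vartheta^{N-j})}{J_{N-j}(F^jx)} .
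\]
Here $Y^-$ and $Y^+$ are H\"older functions of the symbols around the left and the right junction. For all $j$ we have $\ell_j^-\ell_j^+\le C|J_N|^{-1}\vartheta^{\operatorname{dist}(j,[0,N])}$. By \eqref{eq:second} and \eqref{eq:green}, the same bound holds for $z_j$ and $\Delta_j$.

We now take one more term in Taylor's formula. The new remainder is $O((\ell_j^-+\ell_j^+)(\ell_j^-\ell_j^++|z_j|))$. So, for $0\le j\le N$,
\begin{align*}
J_Nz_{j+1}&=DF\,(J_Nz_j)+Y^-Y^+D^2F(e^s,e)+O(\vartheta^j+\vartheta^{N-j}),\\
J_N\Delta_j&=d\tau\,(J_Nz_j)+Y^-Y^+D^2\tau(e^s,e)+O(\vartheta^j+\vartheta^{N-j}),
\end{align*}
where the derivatives are taken at $F^jx$.

By hyperbolicity, the equation $\mathsf z\circ F=DF\,\mathsf z+D^2F(e^s,e)$ has a unique bounded solution $\mathsf z$ on $H$, and it is H\"older. Applying \eqref{eq:green} to the difference of the two solutions, we get
\[
J_Nz_j=Y^-Y^+\mathsf z(F^jx)+O(\vartheta^j+\vartheta^{N-j}),\qquad0\le j\le N .
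\]
Put $K_g=d\tau_g\,\mathsf z+D^2\tau_g(e^s,e)$. Summing over $j$, we obtain
\begin{equation}\label{eq:caseII}
J_N(x)\,\Delta_g(\mathsf c)=Y^-Y^+S_NK_g(x)+O(1).
\end{equation}

Define $\mathfrak c(g)=K_g(0^\infty)$. This form is not zero. Indeed, let $p^s,p^u$ be coordinates on the disc that are centered at $\Gamma_0$ and diagonalize its linearized Poincar\'e map. Take $g(\phi^sp)=\chi_0(s)p^sp^u$ near $\Gamma_0$, cut off inside a small flow box. Then $d\tau_g=0$ at the fixed point. All passages of $\Gamma_0$ through the box contribute the same non-zero amount to $D^2\tau_g(e^s,e)$, because the determinant is $+1$.

Let $\mathfrak c(f_0)\neq0$, and thin the horseshoe as in \eqref{eq:thin}. The sum of $K_f$ over a new symbol is $2l\,\mathfrak c(f)+O(1)$. For $l$ large and $f$ near $f_0$, it has constant sign and modulus at least $1$. We let $K$ be this modulus. Then \eqref{eq:caseII} gives (R1), and
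\[
\Delta_f/W=\pm Y^-Y^++O(1/N)
\]
with a fixed sign. This gives (R3). It also gives (R2): by \eqref{eq:Y} and continuity, $Y^-$ and $Y^+$ are bounded away from zero for the configurations in (R2) when $l$ is large. \qed

\section{Simple loops exist on an open and dense set}\label{app:B}

By structural stability, a Markov coding and its loops persist under $C^1$-small perturbations. Simple eigenvalues, dominated splittings and local strong unstable manifolds vary continuously. So having a simple loop is an open condition.

For density we follow an idea of Bonatti and Viana \cite{BV}. We use the standard fact that a $C^\infty$-small perturbation, supported in a flow box around a point of a loop, can keep the loop and compose the linearized Poincar\'e map with any linear map close to the identity.

Start with any loop. After a perturbation, the eigenvalues of $\Gamma_0$ are simple, and the numbers $|\log|\mu||$ coincide only for complex conjugate pairs, whose arguments are irrational multiples of $\pi$. Let $E^c$ be the real eigenspace for the smallest of these numbers. It has dimension $1$ or $2$, and we may assume that it is unstable.

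Along the homoclinic orbit, the unstable bundle has a unique invariant sub-bundle that tends to $E^c$ in the future, and a unique one that tends to $E^{uu}$ in the past. A perturbation at a point of the homoclinic orbit makes them transverse. Each of them then converges to the corresponding eigenspace at both ends. This is condition 2 of Definition \ref{def:simple}, and the dominated splitting extends to a nearby horseshoe.

Suppose that $\dim E^c=2$. We choose a H\"older trivialization of $E^c$ in which the cocycle $DF|_{E^c}$ at the fixed point is a multiple $A_0$ of an irrational rotation. Let $x$ be the homoclinic point. Since $A_0$ is conformal and the cocycle tends to $A_0$ exponentially along the orbit of $x$, the limit
\[
A_1=\lim_{j\to\infty}A_0^{-j}\,DF^{2j}(F^{-j}x)|_{E^c}\,A_0^{-j}
\]
exists and is invertible. After a perturbation that preserves the splitting, $A_1$ is not a multiple of an isometry. By the polar decomposition, there is then a rotation whose product with $A_1$ has real eigenvalues of different moduli.

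Consider the periodic orbit of period $N$ that follows the loop once. Its return map on $E^c$ is conjugate to $A_0^N(A_1+o(1))$. For infinitely many $N$ this map has real eigenvalues of different moduli. The Lyapunov exponents of the orbit in $E^c$ are close to that of $\Gamma_0$, and its other exponents stay strictly farther from zero. So the orbit satisfies condition 1, and it avoids $\partial$. We start again with this orbit as $\Gamma_0$, and we obtain condition 2 as before.

We may thus assume that conditions 1 and 2 hold, and both are open. The strong unstable manifold has positive codimension in the unstable manifold. A small push in the direction of $E^c$, in a flow box around a point of the homoclinic orbit, moves the intersection of the stable and unstable manifolds off the strong unstable manifold. This gives condition 3. \qed

\end{document}
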